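# SBV-like regularity for first order equations without convexity or admissibility conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove SBV-like regularity for every first order partial differential equation with $C^2$ coefficients, in any dimension, with no convexity assumption and no viscosity or entropy condition.

More precisely, if $u$ is locally Lipschitz, $\nabla u$ has locally bounded variation and
$$F(x,u,\nabla u)=0\quad\text{a.e. in }\Omega\subset\mathbb R^d,$$
then the measure $\operatorname{div}F_p(x,u,\nabla u)$ has no Cantor part. In particular, every solution of the eikonal equation with BV gradient has SBV gradient. We also treat weak solutions of scalar balance laws, and viscosity solutions for degenerate convex Hamiltonians. For strictly hyperbolic systems we show instead that admissibility is necessary, by constructing a weak solution of small total variation whose genuinely nonlinear wave measure has a Cantor part at every time.

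## 1. Introduction

Solutions of a nonlinear first order equation
$$F(x,u,\nabla u)=0,\qquad u:\Omega\subset\mathbb R^d\to\mathbb R,\tag{1.1}$$
develop singularities, and often the best available information is that $\nabla u$ has bounded variation. A basic question is whether the nonlinearity rules out a Cantor part in $D\nabla u$, so that $\nabla u\in\mathrm{SBV}$. The same question arises for conservation laws; see the survey [16].

The first result is due to Ambrosio and De Lellis [3], for entropy solutions of convex scalar laws in one space dimension. It was extended to balance laws in [20] and to genuinely nonlinear systems in [8]. Bianchini and Yu [13] found what survives without genuine nonlinearity. For small BV vanishing viscosity solutions of a strictly hyperbolic system $U_t+f(U)_x=0$, the measures
$$\big(D\lambda_i(U)\cdot r_i(U)\big)\big(l_i(U)\cdot U_x\big)\tag{1.2}$$
have no Cantor part outside countably many times. Here $\lambda_i,r_i,l_i$ are the eigenvalues and the right and left eigenvectors of $Df$. Source terms are treated in [6].

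For $u_t+H(\nabla u)=0$ in several dimensions, Bianchini, De Lellis and Robyr [9] proved that the gradient of a viscosity solution is SBV when $H$ is uniformly convex; see [11] for $H=H(t,x,p)$. For degenerate convex $H$ the counterpart of (1.2) is $\operatorname{div}H_p(\nabla u)$. Bianchini and Tonon [12] showed that it has no Cantor part outside countably many times, provided that $H_p(\nabla u(t))$ is BV and the Lagrangian satisfies further hypotheses.

These proofs use a monotone functional, or a finite interaction measure, which detects the times when a Cantor part appears. Its construction needs admissibility, and in several dimensions also convexity. The only result known to us that does without admissibility is Dafermos' theorem on self-similar solutions [15].

We show that for a single equation neither assumption is needed. Throughout, $\Omega\subset\mathbb R^d$ is open and $d\ge2$.

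**Theorem 1.1.** *Let $F\in C^2(\Omega\times\mathbb R\times\mathbb R^d)$. Let $u$ be locally Lipschitz, with $\nabla u\in\mathrm{BV}_{\rm loc}$, and assume that (1.1) holds a.e. Then*
$$\operatorname{div}F_p(x,u,\nabla u)\quad\text{has no Cantor part.}$$
*Moreover $D^c\nabla u=\pm\,e\otimes e\,|D^c\nabla u|$, where at $|D^c\nabla u|$-a.e. point the unit vector $e$ satisfies*
$$F_p\cdot e=0,\qquad F_{pp}\,e\cdot e=0.\tag{1.3}$$
*For an evolution equation $u_t+H(t,x,u,\nabla_xu)=0$, the measure $\operatorname{div}_xH_p(t,\cdot,u(t),\nabla_xu(t))$ has no Cantor part for a.e. $t$.*

**Corollary 1.2.** *If in addition (1.3) has no solution $e\neq0$ at any point of $\{F=0\}$, then $\nabla u\in\mathrm{SBV}_{\rm loc}$. In particular,*
$$|\nabla u|=1\ \text{ a.e.},\quad\nabla u\in\mathrm{BV}_{\rm loc}\qquad\Longrightarrow\qquad\nabla u\in\mathrm{SBV}_{\rm loc}.$$

In the plane this says that divergence-free unit vector fields of bounded variation are SBV. To our knowledge that question was raised by Ignat [18]. It comes from line energies in micromagnetics, where the relevant fields need not be viscosity solutions.

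For quadratic $F=F(p)$ the condition of the corollary is also necessary. Indeed, if $F(p)=0$ and (1.3) holds, then $p\cdot x+h(e\cdot x)$ is a solution for every Lipschitz $h$.

The same argument removes the entropy condition from the space-time form of the scalar theorem of [13].

**Theorem 1.3.** *Let $f\in C^2(\Omega\times\mathbb R;\mathbb R^d)$ and $g\in C^1(\Omega\times\mathbb R)$. If $u\in L^\infty_{\rm loc}\cap\mathrm{BV}_{\rm loc}$ is a distributional solution of $\operatorname{div}f(x,u)=g(x,u)$, then $\operatorname{div}f_u(x,u)$ has no Cantor part.*

Without admissibility the exceptional times can be uncountable (Remark 7.1). For the viscosity solution of
$$u_t+H(\nabla u)=0\ \text{ in }\mathbb R^+\times\mathbb R^n,\qquad u(0)=u_0\in\mathrm{Lip}(\mathbb R^n),\tag{1.4}$$
we have two complements to Theorem 1.1. Neither needs a hypothesis on the Lagrangian.

**Theorem 1.4.** *Let $u$ be the viscosity solution of (1.4) and let $b(t)=H_p(\nabla u(t))$.*

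*(a) If $H\in C^1$ is convex and $b(t)\in\mathrm{BV}_{\rm loc}$ for a.e. $t$, then $\operatorname{div}b(t)$ has no Cantor part for a.e. $t$.*

*(b) Let $H\in C^2$. Assume that $H$ is convex and $u_0$ is semiconcave, or that $H$ is arbitrary and $u_0$ is concave or convex. Then $b(t)\in\mathrm{BV}_{\rm loc}$ for all $t$, and $\operatorname{div}b(t)$ has no Cantor part outside a countable set of times.*

Systems behave differently: the theorem of [13] fails for general weak solutions, even in its almost everywhere form.

**Theorem 1.5.** *There is a strictly hyperbolic $2\times2$ system with $C^\infty$ flux and genuinely nonlinear second field which has the following property. For every $\varepsilon>0$ it has a weak solution $U$ on $[0,1]\times\mathbb R$ such that, for every $t\in[0,1]$, $\mathrm{Tot.Var.}\,U(t)\le\varepsilon$ and the measure (1.2) with $i=2$ has a nonzero Cantor part.*

Bounded variation is a hypothesis in Theorems 1.1, 1.3 and 1.4(a). We do not decide whether it can be dropped in Theorem 1.4(a), nor whether the exceptional times are countable for all viscosity solutions with BV gradient.

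The main point is to lift Lebesgue measure to the graph of the solution in phase space. The lifted measure solves a linear transport equation whose source is a measure, and the Cantor part of the divergence is a piece of this source. We show that the source lies on countably many $C^1$ families of characteristics and does not charge their focal points. It therefore lies on countably many classical solutions, and these carry no Cantor part.

Several ingredients are known. For scalar laws the lifted measure is essentially the derivative of the kinetic function of [19], and the formula for its source is a chain rule for the divergence of the kind studied in [4]. The link between Cantor parts and endpoints of characteristics goes back to [3], and disintegration along rays is used in [10, 12].

The paper is organized as follows. Section 2 recalls the facts on BV functions that we use. Section 3 states the structure theorem and deduces from it a regularity result for systems with a single characteristic field. The structure theorem is proved in Section 4. Section 5 proves Theorems 1.1 and 1.3, Section 6 deals with viscosity solutions, and Section 7 contains the counterexamples.

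## 2. Notation and preliminaries

Let $U\in L^\infty_{\rm loc}\cap\mathrm{BV}_{\rm loc}(\Omega;\mathbb R^N)$. We denote by $S_U$ its approximate discontinuity set and by $\tilde U$ its approximate limit outside $S_U$. The jump set is $J_U\subset S_U$, with traces $U^\pm$ and normal $\nu$. We write
$$DU=D^aU+D^cU+D^jU,\qquad\tilde DU=D^aU+D^cU.$$
The diffuse part $\tilde DU$ vanishes on sets that are $\sigma$-finite for $\mathcal H^{d-1}$, in particular on $S_U$. For a BV vector field $b$ we set $\widetilde{\operatorname{div}}\,b=\operatorname{tr}\tilde Db$. The *Cantor part* of $\operatorname{div}b$ is $\operatorname{div}^cb=\operatorname{tr}D^cb$.

A Borel map on an open subset of $\mathbb R^m$ has the *Lusin property* if there are countably many $C^1$ maps on $\mathbb R^m$ such that at a.e. point it coincides with one of them. We use the following standard facts.

**(P1)** *Chain rule* [5, Theorem 3.96]. If $\psi=\psi(x,\xi)$ is $C^1$, then $\psi(\cdot,U)\in\mathrm{BV}_{\rm loc}$ and
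$$D[\psi(\cdot,U)]=\nabla_x\psi(x,U)\mathcal L^d+\sum_j\partial_{\xi_j}\psi(x,\tilde U)\tilde DU_j+\big(\psi(x,U^+)-\psi(x,U^-)\big)\nu\,\mathcal H^{d-1}\llcorner J_U.$$

**(P2)** *Locality* [5, Proposition 3.92]. One has $|\tilde DU|(\{x\notin S_U:\tilde U(x)=0\})=0$. This also holds in dimension one.

**(P3)** BV functions have the Lusin property [17, Section 6.6].

**(P4)** The density of $D^cU$ with respect to $|D^cU|$ has rank one [1].

**(P5)** *Slicing* [5, Theorems 3.107–108]. If $b=b(t,x)$ is in $\mathrm{BV}_{\rm loc}$, then so is $b(t)$ for a.e. $t$, and $D^c_xb=dt\otimes D^cb(t)$.

## 3. Main SBV regularity argument

Fix a vector field
$$Z=(B,G)\in C^1(\Omega\times\mathbb R^N;\ \mathbb R^d\times\mathbb R^N)$$
and consider the system
$$B(x,U)\cdot\nabla U_j=G_j(x,U),\qquad j=1,\dots,N.\tag{3.1}$$
A *classical solution* is a $C^1$ solution defined on some open subset of $\Omega$. To a Borel map $U:\Omega\to\mathbb R^N$ we associate a measure and a distribution on $\Omega\times\mathbb R^N$:
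$$\mu=(\mathrm{id},U)_\#\mathcal L^d,\qquad\sigma=\operatorname{div}_{x,\xi}(Z\mu).$$

The following structure theorem is the core of the paper. We write $x=(t,x')\in\mathbb R\times\mathbb R^{d-1}$, and $B_1$ is the $t$-component of $B$.

**Theorem 3.1.** *Assume that $U(t,\cdot)$ has the Lusin property for a.e. $t$ and that $\sigma$ is a Radon measure. Then there are countably many classical solutions $U_k:\Omega_k\to\mathbb R^N$ of (3.1) such that the restriction of $\mu+|\sigma|$ to $\{B_1\ne0\}$ is concentrated on the union of their graphs.*

Granting this theorem, we can exclude the Cantor part.

**Theorem 3.2.** *Let $U\in L^\infty_{\rm loc}\cap\mathrm{BV}_{\rm loc}(\Omega;\mathbb R^N)$ satisfy*
$$B(x,\tilde U)\cdot\tilde DU_j=G_j(x,U)\,\mathcal L^d,\qquad j=1,\dots,N,\tag{3.2}$$
*and, for every compact $K\subset\Omega$,*
$$\int_{J_U\cap K}\big(|B(x,U^+)\cdot\nu|+|B(x,U^-)\cdot\nu|\big)\,d\mathcal H^{d-1}<\infty.\tag{3.3}$$
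*Then $b=B(\cdot,U)$ satisfies $\operatorname{div}^cb=0$.*

*Proof.* Let $\varphi\in C_c^\infty(\Omega\times\mathbb R^N)$. The field $Y=(\varphi B)(\cdot,U)$ is BV with compact support, so $\operatorname{div}Y(\Omega)=0$. By (P1) and (3.2),
$$\widetilde{\operatorname{div}}\,Y=(Z\cdot\nabla\varphi)(x,U)\,\mathcal L^d+\varphi(x,\tilde U)\,\widetilde{\operatorname{div}}\,b.$$
Adding the jump part and integrating, we obtain
$$\langle\sigma,\varphi\rangle=\int\varphi(x,\tilde U)\,d\,\widetilde{\operatorname{div}}\,b+\int_{J_U}\big[(\varphi B)(x,U^+)-(\varphi B)(x,U^-)\big]\cdot\nu\,d\mathcal H^{d-1}.$$
By (3.3), $\sigma$ is a Radon measure. Its two terms lie over the disjoint sets $\Omega\setminus S_U$ and $J_U$, and the map $x\mapsto(x,\tilde U(x))$ is injective. Hence
$$(\mathrm{id},\tilde U)_\#|\operatorname{div}^cb|\le|\sigma|.\tag{3.4}$$

By (P3) and Fubini's theorem, Theorem 3.1 applies with each of the $d$ coordinates in the role of $t$. We get countably many classical solutions $U_k$, $k\geq 1$, whose graphs carry $|\sigma|\llcorner\{B\ne0\}$. By (3.4), $\operatorname{div}^cb$ is concentrated on the union of the sets
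$$E_0=\{x\notin S_U:B(x,\tilde U(x))=0\},\qquad E_k=\{x\in\Omega_k\setminus S_U:\tilde U(x)=U_k(x)\}.$$
Applying (P2) to $b$ gives $|D^cb|(E_0)=0$. Applying it to $U-U_k$ gives $|D^cU|(E_k)=0$, and then $|D^cb|(E_k)=0$ by (P1). Thus $\operatorname{div}^cb=0$. ∎

## 4. Proof of Theorem 3.1

The open set $\{B_1\neq0\}$ is a countable union of balls $O$ whose closures are contained in it. It suffices to treat one such ball. Replacing $Z$ by $-Z$ if necessary, we assume $B_1>0$ on $\overline O$. Put $m=d-1+N$.

### 4.1. Straightening the characteristics

Choose $\chi\in C_c^\infty(\{B_1>0\})$ with $\chi\ge0$ and $\chi=1$ on $O$. Choose $V\in C^1_c(\mathbb R\times\mathbb R^m;\mathbb R^m)$ such that $Z=B_1\,(1,V)$ on the support of $\chi$. The measures
$$\rho=\chi B_1\mu\ge0,\qquad\beta=\chi\sigma+(Z\cdot\nabla\chi)\mu$$
are finite and compactly supported, and they satisfy
$$\partial_t\rho+\operatorname{div}(V\rho)=\beta.\tag{4.1}$$
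On $O$ we have $\rho=B_1\mu$ and $\beta=\sigma$.

Let $\Phi_t$ be the flow of $V$ from time $0$ to time $t$. The map $\Phi(t,z)=(t,\Phi_t(z))$ is a $C^1$ diffeomorphism of $\mathbb R\times\mathbb R^m$. Set $\hat\rho=(\Phi^{-1})_\#\rho$ and $\hat\beta=(\Phi^{-1})_\#\beta$. Testing (4.1) with the $C^1$ functions $\varphi\circ\Phi^{-1}$ gives
$$\partial_t\hat\rho=\hat\beta.$$

### 4.2. Disintegration along the characteristics

Let $\pi$ be the projection of $|\hat\beta|$ on $\mathbb R^m$. By the disintegration theorem there are signed measures $\beta_z$ on $\mathbb R$, with $|\beta_z|(\mathbb R)=1$, such that
$$\hat\beta=\beta_z(dt)\,\pi(dz),\qquad|\hat\beta|=|\beta_z|(dt)\,\pi(dz).\tag{4.2}$$
Define $h(t,z)=\beta_z((-\infty,t])$. The measures $\hat\rho$ and $h\,dt\,\pi(dz)$ have the same $t$-derivative, and both vanish for very negative $t$. Therefore
$$\hat\rho=h(t,z)\,dt\,\pi(dz).\tag{4.3}$$
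For $\pi$-a.e. $z$ the function $h(\cdot,z)$ is nonnegative, right continuous and BV, with derivative $\beta_z\ne0$. In particular,
$$h(\cdot,z)>0\ \text{ on some nonempty open interval, for $\pi$-a.e. }z.\tag{4.4}$$

### 4.3. Reduction to countably many families of characteristics

By definition $\rho=dt\otimes\rho_t$, where $\rho_t$ is absolutely continuous with respect to $(\mathrm{id},U(t,\cdot))_\#\mathcal L^{d-1}$. Comparing with (4.3), we have for a.e. $t$
$$\rho_t=(\Phi_t)_\#\big(h(t,\cdot)\,\pi\big).\tag{4.5}$$
Choose a countable dense set of times $q$ at which (4.5) holds and $U(q,\cdot)$ has the Lusin property. For each such $q$, the measure $\rho_q$ is concentrated on the graphs of countably many maps $\Lambda\in C^1(\mathbb R^{d-1};\mathbb R^N)$.

By (4.4), $\pi$-a.e. $z$ satisfies $h(q,z)>0$ for one of these times. So (4.5) shows that $\pi$ is concentrated on countably many sets of the form
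$$M=\gamma(\mathbb R^{d-1}),\qquad\gamma(y)=\Phi_q^{-1}(y,\Lambda(y)).$$
Each $\gamma$ is a $C^1$ homeomorphism onto a closed set. By (4.2) and (4.3), $\rho+|\beta|$ is concentrated on the union of the sets $\Phi(\mathbb R\times M)$.

From now on we fix one $M$. We parametrize $\Phi(\mathbb R\times M)$ by the injective $C^1$ map
$$\Psi(t,y)=\Phi(t,\gamma(y))=\big(X(t,y),\Xi(t,y)\big)\in\mathbb R^d\times\mathbb R^N,$$
and we put
$$J=\det DX,\qquad\pi_M=(\gamma^{-1})_\#(\pi\llcorner M).$$

### 4.4. Focal points are negligible

Let $A\subset\mathbb R^d$ be Borel. If $(x,U(x))\in\Psi(A)$, then $x\in X(A)$. Hence, with $C=\sup\chi B_1$, the area formula gives
$$\int_Ah(t,\gamma(y))\,dt\,\pi_M(dy)=\rho(\Psi(A))\le C\,\mathcal L^d(X(A))\le C\int_A|J|\,dt\,dy.\tag{4.6}$$
Taking $A=\mathbb R\times A'$ with $\mathcal L^{d-1}(A')=0$ and using (4.4), we see that $\pi_M=\theta\,\mathcal L^{d-1}$ for some density $\theta$. Then (4.6) gives $\theta(y)h(t,\gamma(y))\le C|J(t,y)|$ for a.e. $(t,y)$. Since $h$ is right continuous in $t$ and $J$ is continuous, for $\pi_M$-a.e. $y$ we obtain
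$$0\le h(t,\gamma(y))\le\frac{C}{\theta(y)}\,|J(t,y)|\qquad\text{for every }t.$$

For such $y$, the BV function $h(\cdot,\gamma(y))$ is continuous and equal to zero at every zero of $J(\cdot,y)$. Its derivative $\beta_{\gamma(y)}$ therefore has no atoms on this zero set, and by (P2) it has no diffuse part there either. Integrating in $y$ by (4.2), and using (4.6) for $\rho$, we conclude that
$$(\rho+|\beta|)\big(\Psi(\{J=0\})\big)=0.\tag{4.7}$$

### 4.5. Conclusion

Cover the open set $\{J\ne0\}\cap\Psi^{-1}(O)$ by countably many open subsets $A_k$ on which $X$ is a diffeomorphism. Define
$$U_k=\Xi\circ(X|_{A_k})^{-1}\quad\text{on }\Omega_k=X(A_k),$$
so that the graph of $U_k$ is $\Psi(A_k)$. On $A_k$ we have $\partial_t\Psi=(Z/B_1)(\Psi)$. Differentiating the identity $U_k\circ X=\Xi$ in $t$ then shows that $U_k$ solves (3.1).

By (4.7), these graphs carry the restriction of $\rho+|\beta|$ to $O\cap\Phi(\mathbb R\times M)$. Taking the union over all $M$ and $O$ proves the theorem. ∎

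## 5. SBV-like regularity for a single equation

We only have to check (3.2) and (3.3). The second condition holds because the normal to a jump is characteristic up to an error of the order of the jump. This is true whether or not the jump is admissible.

*Proof of Theorem 1.1.* Put $p=\nabla u$ and $U=(u,p)$. Let $Z$ be the characteristic field of (1.1):
$$B=F_p,\qquad G=\big(p\cdot F_p,\ -F_x-F_u\,p\big).$$
It is $C^1$ because $F\in C^2$.

For the component $u$, (3.2) is trivial. Since $F(\cdot,u,p)=0$ a.e., (P1) gives
$$(F_{x_i}+F_u\,p_i)\,\mathcal L^d+\sum_jF_{p_j}(x,u,\tilde p)\,\tilde D_ip_j=0.$$
The matrix measure $Dp$ is symmetric, and so is each of its three parts. The last identity is therefore (3.2) for the component $p_i$.

By the symmetry of $D^jp$, the vector $p^+-p^-$ is a nonzero multiple of $\nu$ at $\mathcal H^{d-1}$-a.e. point of $J_U=J_p$. Also $F(x,u,p^+)=F(x,u,p^-)=0$. By Rolle's theorem, $F_p(x,u,\cdot)\cdot\nu$ vanishes at some point of the segment $[p^-,p^+]$. Hence on every compact set $K$
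$$|F_p(x,u,p^\pm)\cdot\nu|\le C_K|p^+-p^-|,$$
and (3.3) follows from $p\in\mathrm{BV}_{\rm loc}$.

Theorem 3.2 and (P1) now give
$$0=\operatorname{div}^cF_p(\cdot,u,p)=\sum_{i,j}F_{p_ip_j}(x,u,\tilde p)\,D^c_ip_j.\tag{5.1}$$
By (P4) and symmetry, $D^cp=\pm e\otimes e\,|D^cp|$. The Cantor part of (3.2) is the first equation in (1.3), and (5.1) is the second. The statement on time slices follows from (P5). ∎

Corollary 1.2 follows because $F(x,u,\tilde p)=0$ at every point outside $S_p$. For the eikonal equation take $F=|p|^2-1$.

*Proof of Theorem 1.3.* Take $N=1$, $B=f_u$ and $G=g-\sum_i\partial_{x_i}f_i$. The diffuse part of the equation is (3.2). Its jump part is the Rankine–Hugoniot condition
$$\big(f(x,u^+)-f(x,u^-)\big)\cdot\nu=0.$$
Rolle's theorem gives $|f_u(x,u^\pm)\cdot\nu|\le C_K|u^+-u^-|$ on compact sets. So (3.3) holds and Theorem 3.2 applies. ∎

## 6. SBV-like regularity for viscosity solutions

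### 6.1. Proof of Theorem 1.4(a)

Changing $H$ outside a large ball, we may assume that it is superlinear. Then $L=H^*$ is finite and strictly convex, and the Hopf–Lax formula [7] reads
$$u(t,x)=\min_v\big[u_0(x-tv)+tL(v)\big].\tag{6.1}$$
The set $\mathcal V(t,x)$ of minimizers is uniformly bounded and has closed graph.

Let $R$ be the set where $\mathcal V$ is a singleton, and let $R_t$ be its time section. If $u(t)$ is differentiable at $x$ and $v\in\mathcal V(t,x)$, then $\nabla u(t,x)\in\partial L(v)$, that is, $v=H_p(\nabla u(t,x))$. So $R_t$ has full measure, and we may define $b$ on all of $R$ as the unique minimizer. Since the graph is closed, $b(t,x)$ is the approximate limit of $b(t)$ at every $x\in R_t$.

The first two steps below are known in substance [10, 12]. We include their short proofs.

*Step 1: the complement of $R_t$ is $\sigma$-finite for $\mathcal H^{n-1}$.* Put $c(z)=tL(z/t)$. Suppose that $y_1\ne y_2$ both minimize $u_0(y)+c(x-y)$, and let $e=y_2-y_1$. We use the strict convexity of $c$ and the upper semicontinuity of $\partial c$. They provide numbers $\alpha_1>\alpha_2$, an open rational ball $Q\ni x$ and closed rational balls $Y_i\ni y_i$ such that
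$$e\cdot\partial c\ge\alpha_1\ \text{ on }Q-Y_1,\qquad e\cdot\partial c\le\alpha_2\ \text{ on }Q-Y_2.$$
Let $u_i=\min_{y\in Y_i}[u_0(y)+c(\cdot-y)]$. In $Q$ the Lipschitz function $u_1-u_2$ increases along $e$ at rate at least $\alpha_1-\alpha_2$. Its zero set is therefore locally a Lipschitz graph, and it contains $x$. There are only countably many triples $(Q,Y_1,Y_2)$, which proves the claim.

*Step 2: the source is a measure.* Let $\mu$ be the graph measure of $b$ and let $\sigma=\partial_t\mu+v\cdot\nabla_x\mu$. Take a dense sequence of distinct points $y_i\in\mathbb R^n$. Put $b^\ell(t,x)=(x-y_i)/t$, where $i$ is the first index which minimizes $u_0(y_i)+tL((x-y_i)/t)$ among $i\le\ell$. Then $b^\ell\to b$ on $R$.

By strict convexity, an index $i$ which is minimizing at $(t,y_i+tv)$ is the only minimizing index at $(s,y_i+sv)$ for $0<s<t$. So the sets $V_i^\ell(t)=\{v:b^\ell(t,y_i+tv)=v\}$ decrease in $t$. For $0\le\psi\in C_c(\mathbb R^{2n})$, the quantity
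$$t^{-n}\int\psi(x-tb^\ell,b^\ell)\,dx=\sum_{i\le\ell}\int_{V^\ell_i(t)}\psi(y_i,v)\,dv$$
is therefore nonincreasing. By dominated convergence the left side remains nonincreasing when $b^\ell$ is replaced by $b$. In the variables $(t,x-tv,v)$ this says that
$$\sigma\le\frac nt\,\mu,$$
so $\sigma$ is a Radon measure. Its projection on $(t,x)$ is $\operatorname{div}_xb\le n/t$. Since $b$ is bounded, the measures $\operatorname{div}b(t)$ have locally bounded mass, and $\operatorname{div}_xb=dt\otimes\operatorname{div}b(t)$.

*Step 3: conclusion.* The measure $\sigma$ is supported on the graph of $\mathcal V$. Over $R$ it therefore equals $(\mathrm{id},b)_\#(\operatorname{div}_xb\llcorner R)$. By (P3), Theorem 3.1 applies with $B=(1,v)$ and $G=0$. It gives $C^1$ fields $b_k$ such that $\operatorname{div}_xb\llcorner R$ is concentrated on $\bigcup_k\{b=b_k\}$.

Thus, for a.e. $t$, the measure $\operatorname{div}b(t)$ is concentrated on
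$$(\mathbb R^n\setminus R_t)\ \cup\ \bigcup_k\{x\in R_t:b(t,x)=b_k(t,x)\}.$$
By Step 1 and (P2), this set is $|D^cb(t)|$-negligible. ∎

### 6.2. Proof of Theorem 1.4(b)

Here a single family of characteristics serves for all times. As in [9], we use the geometry of monotone maps [2].

If $u_0$ is convex, we replace $u$ by $-u$ and $H(p)$ by $-H(-p)$. For concave data, Hopf's formula [7] gives
$$u(t,x)=\min_p\big[p\cdot x-u_{0*}(p)-tH(p)\big],\qquad u_{0*}(p)=\inf_y\,[p\cdot y-u_0(y)].\tag{6.2}$$
By (6.1) or (6.2), there is $K\ge0$ such that $u(t)-K|x|^2/2$ is concave for all $t\ge0$. Hence $b(t)\in\mathrm{BV}_{\rm loc}$, and $u(t)$ is differentiable outside a set that is $\sigma$-finite for $\mathcal H^{n-1}$ [2].

Let $\Gamma_t$ be the graph of the superdifferential of $u(t)$. If $u(t)$ is differentiable at $x$ with gradient $p$, we claim that
$$(x-tH_p(p),\,p)\in\Gamma_0.\tag{6.3}$$
Put $x_0=x-tH_p(p)$. In the case (6.1), we have $u_0(x_0+\zeta)-u_0(x_0)\ge u(t,x+\zeta)-u(t,x)$ for all $\zeta$. So $p$ is a subgradient of the semiconcave function $u_0$ at $x_0$, and hence its gradient. In the case (6.2), $p$ is the minimizer. Then $x_0$ is a supergradient of $u_{0*}$ at $p$, which is equivalent to (6.3).

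By Minty's theorem [2], the map $(x,p)\mapsto y=(K+1)x-p$ is a bijection from $\Gamma_t$ onto $\mathbb R^n$ with a Lipschitz inverse $(X,P)$. Set
$$X_s=X+sH_p(P),\qquad J_s=\det DX_s.$$
We mark with a superscript $0$ the same objects for $\Gamma_0$.

The Lipschitz map $X_s$ is at bounded distance from $y\mapsto y/(K+1)$, so it has degree one. Therefore $\int\varphi(X_s)J_s\,dy=\int\varphi\,dx$ for every bounded Borel $\varphi$ with compact support. For smooth $\varphi$ we differentiate at $s=0$ and obtain
$$\int\varphi(X)\,\partial_sJ_s|_{s=0}\,dy=-\int\nabla\varphi(X)\cdot H_p(P)\,J_0\,dy=-\int\nabla\varphi\cdot b(t)\,dx.$$
In other words,
$$\operatorname{div}b(t)=X_\#\big(\partial_sJ_s|_{s=0}\,\mathcal L^n\big).\tag{6.4}$$

Suppose that $\operatorname{div}^cb(t)\ne0$. Then there is a Lebesgue negligible Borel set $E$ of differentiability points of $u(t)$ with $\operatorname{div}b(t)(E)\ne0$. By the area formula, $J_0=0$ a.e. on $X^{-1}(E)$. By (6.4), there is thus a set $Y\subset X^{-1}(E)$ of positive measure on which $s=0$ is a simple root of $s\mapsto J_s$.

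Consider the Lipschitz map $\Theta=(K+1)X_{-t}-P$. By (6.3), on $Y$ we have
$$P=P^0\circ\Theta,\qquad X_s=X^0_{t+s}\circ\Theta.$$
Since $y=(K+1)X(y)-P(y)$, it follows that $\Theta|_Y$ is bi-Lipschitz. By the chain rule, at a.e. point of $Y$,
$$J_s=(J^0_{t+s}\circ\Theta)\det D\Theta\quad\text{for all }s.$$
Therefore the set
$$N_t=\{z\in\mathbb R^n:\ t\text{ is a simple root of }s\mapsto J_s^0(z)\}$$
has positive measure. The polynomial $s\mapsto J^0_s(z)$ has degree at most $n$, so each $z$ belongs to at most $n$ of the sets $N_t$. Hence only countably many of them have positive measure. ∎

## 7. Failure of SBV-like regularity for weak solutions of systems

In this section we prove Theorem 1.5. An increasing jump of Burgers' equation can be split into two diverging jumps. We bring them together again with a weak wave of the other family, and iterate. That wave is a pyramid, as in the theory of differential inclusions [14].

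### 7.1. The system

For $k\ge1$ let $I_k$ be the closed middle third of $[(k+1)^{-2},k^{-2}]$, and let $\alpha_k$ be an affine function mapping $I_k$ onto $[-1,1]$. Choose $\zeta_k\in C_c^\infty(((k+1)^{-2},k^{-2}))$ with $\zeta_k=1$ on $I_k$ and $|\zeta_k^{(r)}|\le C_rk^{3r}$ for all $r$. The functions
$$W(w)=\sum_k2^{-k/2}\zeta_k(|w|),\qquad g(w)=w\sum_k2^{-k/2}(\zeta_k\alpha_k)(|w|)$$
are smooth and vanish to infinite order at $0$. Whenever $|s|\le2^{-k/2}$, there is $\omega\in I_k$ such that
$$g(\pm\omega)=\pm s\,\omega,\qquad W(\pm\omega)=2^{-k/2}.\tag{7.1}$$

Consider the system for $U=(u,w)$
$$u_t+\Big(\frac{u^2}2+W(w)\Big)_x=0,\qquad w_t+g(w)_x=0.\tag{7.2}$$
Near $(1,0)$ it is strictly hyperbolic, with $\lambda_1=g'(w)<\lambda_2=u$, and
$$r_2=(1,0),\qquad l_2=\Big(1,\frac{W'(w)}{u-g'(w)}\Big),\qquad D\lambda_2\cdot r_2=1.$$
So it suffices to find a solution of small variation with $D^cw(t)=0$ and $D^cu(t)\ne0$ for every $t$. We work with potentials. If $\phi,\psi$ are locally Lipschitz and
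$$\phi_t+\phi_x^2/2+W(\psi_x)=0,\qquad\psi_t+g(\psi_x)=0\quad\text{a.e.},\tag{7.3}$$
then $(u,w)=(\phi_x,\psi_x)$ is a weak solution of (7.2).

### 7.2. Splitting a front

Fix $0<\eta\le1/12$ and a large integer $k_0$. A *label* is a pair $(k,j)$ with $k\ge k_0$ and $0\le j<2^k$; we call $k$ its generation. It stands for the dyadic subinterval $[v-a,v+a]$ of $[1,1+2\eta]$, where
$$a=a_k=\eta2^{-k},\qquad v=1+(2j+1)a.$$
A *front* with this label is a compact segment of a line of speed $v$, near which $\psi=0$, $u=v-a$ on the left of the line and $u=v+a$ on the right.

Place the origin on a front and put $\xi=x-vt$. Near the front, up to a constant,
$$\phi=vx-\frac{v^2t}2+a|\xi|-\frac{a^2t}{2}.$$
Suppose that the front exists during a short time interval $[0,\tau]$, which we call a *slot*. Set
$$\delta=2^{-k-2}\tau,\qquad \bar x=v(\tau-\delta/2).$$
Let $\kappa$ be the smaller root of $v\kappa-\kappa^2/2=2^{-k/2}$, so that $\frac12\,2^{-k/2}\le\kappa\le2\cdot2^{-k/2}$. We replace $\phi$ by
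$$vx-\frac{v^2t}2+\max\Big\{a|\xi|-\frac{a^2t}2,\ \min\{0,\kappa(\bar x-x)\}\Big\}.\tag{7.4}$$

This changes $\phi$ only in a convex quadrilateral $Q\subset\{|\xi|<at/2\}$. The line $x=\bar x$ cuts $Q$ into two triangles.

- The first has vertices $(0,0)$ and $A_\pm=(\bar x/(v\pm a/2),\bar x)$. There $u=v$, and (7.3) holds with $\psi=0$.
- The second, $T$, has vertices $A_\pm$ and $(t_*,vt_*)$, where $t_*=\bar x/(v-a^2/(2\kappa))$. There $u=v-\kappa$ and $\phi_t+\phi_x^2/2=-2^{-k/2}$.

The sides of $T$ have speeds $0$ and
$$s_\pm=\frac{a^2/2\pm av}{\kappa\pm a},\qquad|s_\pm|\le\frac{6a}\kappa\le2^{-k/2}.$$
Let $\omega_0,\omega_\pm\in I_k$ correspond to these three speeds in (7.1). On $T$ define
$$\psi=\min\Big\{\omega_0(x-\bar x),\ \ \omega_+\big(vt_*-x+s_+(t-t_*)\big),\ \ \omega_-\big(vt_*-x+s_-(t-t_*)\big)\Big\}.$$
Then $\psi=0$ on $\partial T$. By (7.1), both equations in (7.3) hold a.e. in $T$. So we have again an exact solution.

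The times of the vertices of $T$ differ from $\tau-\delta/2$ by at most $a\tau/2<\delta/2$. Hence $Q\subset\{0<t<\tau\}$ and $\overline T\subset\{\tau-\delta<t<\tau\}$. The slot therefore has two phases.

- In the *opening phase* $0<t\le\tau-\delta$, the jump of $u(t)$ is replaced by two increasing jumps with intermediate state $v$. The function $w(t)$ is unchanged.
- In the *closing phase* $\tau-\delta<t<\tau$, each of $u(t)$ and $w(t)$ changes by a step function with at most four jumps. These jumps have size $\mathcal O(1)(2^{-k/2}+k^{-2})$.

The two segments $\xi=\mp at/2$, $\delta\le t\le\tau-\delta$, are fronts with labels $(k+1,2j)$ and $(k+1,2j+1)$. We call them *children* of the original front. At each time their distance is at least $a\delta$.

### 7.3. Iteration

For $t>-2$ we start from $\psi=0$ and
$$\phi=\max_{0\le i\le2^{k_0}}\big[v_ix-v_i^2(t+2)/2\big],\qquad v_i=1+2ia_{k_0}.$$
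The fronts of generation $k_0$ are its jump lines, restricted to $-1\le t\le2$.

At step $k$ we have finitely many disjoint fronts of generation $k$, and fronts with the same label exist during disjoint time intervals. Fix pairwise disjoint neighbourhoods of them as in the definition of a front. For $k>k_0$ we take each one inside the neighbourhood of its parent. For a small $\tau_k>0$ put
$$\delta_k=2^{-k-2}\tau_k,\qquad\mathcal G_{k,j}=\tau_k(\mathbb Z+j2^{-k}).$$
On every front with label $(k,j)$, we perform the splitting in each slot $[t_0,t_0+\tau_k]$, $t_0\in\mathcal G_{k,j}$, throughout which that front exists. The children form generation $k+1$.

We take $\tau_k$ so small that the quadrilaterals lie in the chosen neighbourhoods, and we also require
$$\tau_{k_0}\le1,\qquad\tau_{k+1}\le a_k\delta_k/4.\tag{7.5}$$
At any fixed time, step $k$ changes the solution on a set of length at most $2^ka_k\tau_k\le\tau_k$. These lengths are summable. So for every $t$ the values stabilize at a.e. $x$, and the limit $(u,w)$ is a bounded weak solution of (7.2).

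### 7.4. Total variation and Cantor part

Fix $t\in[0,1]$. For given $k$ the grids $\mathcal G_{k,j}$ are disjoint, and their union has spacing $4\delta_k$. Hence at most one quadrilateral of each generation is in its closing phase at time $t$. The corresponding front has no descendants at time $t$, so later steps do not touch this section of the quadrilateral.

Separating the two phases, we write $u(t)=m+e$. Here $m$ is the starting function plus the changes made in opening phases. It increases from $1$ to $1+2\eta$. The function $e$ collects the changes made in closing phases. Both $e$ and $w(t)$ are series of step functions which converge absolutely in BV, so their derivatives are purely atomic. Moreover,
$$\mathrm{Tot.Var.}\,U(t)\le2\eta+\mathcal O(1)\sum_{k\ge k_0}(2^{-k/2}+k^{-2}).$$
For small $\eta$ and large $k_0$ this is at most $\varepsilon$, and $U$ stays in the region of strict hyperbolicity.

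It remains to show that $m$ has a Cantor part. Outside a null set $m$ takes countably many values, so $D^am=0$. We now bound the sum of its jumps.

Call the label $(k,j)$ *blocked* if $\operatorname{dist}(t,\mathcal G_{k,j})<2\delta_k$. At most one label of each generation is blocked. Let $\Sigma$ be the set of values in $[1,1+2\eta]$ which lie in no blocked interval and are not endpoints of dyadic intervals. Then
$$\mathcal L^1(\Sigma)\ge2\eta\Big(1-\sum_{k\ge k_0}2^{-k}\Big)\ge\eta.$$

Let $\theta\in\Sigma$. We claim that for each $k$ there is a front of generation $k$ whose interval contains $\theta$ and which exists throughout $[t-\tau_k,t+\tau_k]$. This is true for $k=k_0$. If it is true for $k$, then the splitting is performed in the slot containing $t$. Since the label is not blocked, both children exist throughout $[t-\delta_k,t+\delta_k]$. By (7.5) the claim follows for $k+1$.

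Let $\bar v_k$ be the midpoint of the interval of generation $k$ containing $\theta$. Step $k$ creates the value $\bar v_k$ at time $t$ on an interval of length at least $a_k\delta_k$. By (7.5), later steps change a set of length at most $\sum_{i>k}\tau_i\le a_k\delta_k/2$. So $m$ takes each value $\bar v_k$ on a set of positive measure.

Since $\bar v_k\to\theta$, the value $\theta$ lies in no interval $(m(x-),m(x+))$. The jumps of $m$ therefore add up to at most $2\eta-\mathcal L^1(\Sigma)\le\eta$. Thus
$$D^cu(t)(\mathbb R)=D^cm(\mathbb R)\ge\eta,$$
which proves Theorem 1.5. ∎

The function $u$ just constructed satisfies (3.2) with $B=(1,u)$ and $G=0$. Hence condition (3.3) cannot be omitted from Theorem 3.2.

**Remark 7.1.** In Theorem 1.1, "almost every $t$" cannot be replaced by "all but countably many $t$", even for $\phi_t+\phi_x^2/2=0$. In place of the maximum in (7.4), use
$$\max\Big\{a|\xi|-\frac{a^2t}2,\ \min\{0,\ 3a^2\tau-2a|\xi|-2a^2t\}\Big\}.$$
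All the resulting affine pieces solve the equation, and $\phi$ changes only in a rhombus contained in $\{0<t<2\tau\}$. For $0<t<\tau$ the jump of $\phi_x$ is split into two equal increasing jumps. For $\tau<t<2\tau$ its variation is multiplied by at most $5$.

Choose two disjoint, very short closed time intervals inside $(0,\tau)$. During each of them, repeat the operation on all the new fronts, and continue inductively. At any given time at most one generation is in its closing phase, so the total variation stays bounded.

If the lengths of the time intervals decrease fast enough, the argument of Section 7.4 shows that the limit $\phi_x(t)$ is a continuous Cantor staircase whenever $t$ belongs to an interval of every generation. These times form an uncountable set of measure zero.
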